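\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage[linesnumbered,ruled,vlined]{algorithm2e}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}{Claim}[section]
\newtheorem{proposition}{Proposition}[section]
\newenvironment{proof}{\noindent{\bf Proof.}}{\hfill$\Box$\bigbreak}
\newenvironment{proofclaim}{\noindent{\bf Proof of the claim.}}{\hfill$\star$\medbreak}

\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}

\title{{\bf Deterministic Treasure Hunt in Arbitrary Graphs\\ with Overhead Polynomial in $\log\log d$}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\parskip 0.08in
\parindent 0in
\maketitle

\begin{abstract}
A mobile agent starts at a node $s$ of an unknown connected graph, finite or countably infinite, and walks along its edges until it meets a treasure placed at a node at unknown distance $d$. Its cost is the number of edge traversals. The benchmark is the number $e(d)$ of edges having an end at distance less than $d$ from $s$.

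Bouchard, Dieudonn\'e, Labourel and Pelc \cite{BDLP} gave a deterministic algorithm of cost $\cO(e(d)\log d)$. We give a deterministic algorithm of cost $\cO(e(d)(\log\log d)^{10})$ that works in every graph with finite degrees. We obtain the same cost for an agent with a limited fuel tank and for an agent tied to $s$ by a rope.

\medskip
{\bf keywords:} treasure hunt, graph, mobile agent
\end{abstract}

\section{Introduction}

\subsection{The background}

A robot that looks for an object in an unknown network of corridors pays for every corridor it walks through, including those it has seen before. It would like to inspect the network in breadth-first order, since the object may be close. However, places that are consecutive in this order may be far from each other. The study of \emph{treasure hunt} asks how much the robot must pay, compared with the size of the part of the network that is no farther away than the object.

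\subsection{The models and the problem}

We use the models of \cite{BDLP}. The graph $\cG$ is simple, undirected and connected, and all its degrees are finite. The agent starts at a node $s$. The \emph{radius} $r$ is the supremum of the distances from $s$. Nodes have distinct labels, and the edges at each node have distinct port numbers. On entering a node, the agent learns its label, its degree and the port of entry. Memory and computation are free. The agent initially knows nothing about $\cG$ or about the position of the treasure. The \emph{cost} is the number of edge traversals made before it reaches the treasure.

This is the \emph{unrestricted} model. Two further models concern finite graphs and involve a known constant $\alpha>0$. In the \emph{fuel-restricted} model \cite{ABRS}, the agent may make at most $2(1+\alpha)r$ moves between consecutive visits to $s$. In the \emph{rope-restricted} model \cite{DKK}, it unwinds a rope when it moves forward and rewinds it when it retraces its moves, and the unwound length may never exceed $(1+\alpha)r$. The agent must respect these limits without knowing $r$.

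Let $e(d)$ be the number of edges with an end at distance less than $d$ from $s$. The \emph{overhead} of an algorithm is the worst ratio between its cost and $e(d)$ when the treasure is at distance at most $d$. Awerbuch, Betke, Rivest and Singh \cite{ABRS} conjectured that cost nearly linear in $e(d)$ is impossible. This was refuted in \cite{BDLP} by an algorithm with overhead $\cO(\log d)$. Our problem is to reduce this overhead.

\subsection{Our results}

We design a deterministic treasure hunt algorithm of cost
\[
\cO\bigl(e(d)\,(\log\log d)^{10}\bigr)
\]
for arbitrary graphs (Theorem~\ref{th:main}), and we transfer it to both restricted models (Theorem~\ref{th:rest}). Logarithms are binary, and $\log\log d$ is read as $1$ for $d<4$. The gain is asymptotic, as the constants are large. We prove no lower bound, and we do not determine the optimal overhead.

The algorithm of \cite{BDLP} enlarges an exactly known ball around $s$. It may cross that ball $\Theta(\log d)$ times before the size of the ball doubles. Our algorithm lets different regions of the graph advance at different speeds. The main difficulty is that a lagging region may hide a shortcut, which makes the distances computed in an advanced region wrong. We schedule the work so that a girth argument bounds the total loss caused by shortcuts.

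\subsection{Related work}

Several neighboring problems charge a searcher for moving. In explorable heap selection \cite{KSW,BDHK}, an agent walks in a heap-ordered tree to find its $n$th smallest key. In online graph exploration \cite{KP}, all nodes of a weighted graph must be visited, and a constant-competitive algorithm was recently announced in \cite{BCZ}. Exploration under a distance constraint is studied in \cite{DDL}, and treasure hunt in trees with a map in \cite{BLP}. Iterative budgeted search \cite{IBEX} obtains a logarithmic overhead in the number of node expansions of a heuristic search.

The closest papers are \cite{ABRS,DKK,BDLP}. The costs in \cite{ABRS,DKK} depend on a ball of radius larger than $d$, which may be arbitrarily larger than the ball of radius $d$. To our knowledge, the bound $\cO(e(d)\log d)$ of \cite{BDLP} is the best published one for arbitrary graphs.

We borrow several ideas. Our probes are a variant of the technique of \cite{DKK}, in which a trip is paid for by a piece of the graph of comparable size. The dichotomy on the distance and the return trips of Section~\ref{sec:rest} follow \cite{BDLP}. Our intervals are split by load as in a q-digest \cite{SBAS}, balanced like a quadtree \cite{BEG}, and grouped as in a B-tree \cite{BM}. The use of blocking to order an exploration goes back at least to \cite{KP}. The girth argument adapts the analysis of greedy spanners \cite{ADDJS}.

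\section{Preliminaries}

The \emph{map} of a procedure is the subgraph $\cM$ formed by the edges it has traversed. We write $|\cM|$ for its number of edges and $d_\cM$ for its distance. A node of $\cM$ is \emph{complete} if all its edges belong to $\cM$. In a rooted tree, every node counts as its own ancestor and descendant. Unspecified choices are made by a fixed deterministic rule.

{\bf Probes.} With a map we keep a \emph{tour}, a closed walk that uses each edge of $\cM$ twice. Let $u$ be an incomplete node and let $1\le\lambda\le2|\cM|$. A \emph{probe of width $\lambda$ at $u$} fixes an occurrence of $u$ in the tour and considers the segment from $\lambda$ steps before it to $\lambda$ steps after it. The agent visits the nodes of this segment, $u$ first. From each of them it makes a depth-first traversal of new edges: it takes an edge outside $\cM$ whenever its current node has one, and backtracks otherwise. New edges are added to $\cM$, and the traversal is spliced into the tour. As soon as $\lambda$ new edges have been found in total, the agent backtracks and the probe ends.

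A probe costs $\cO(\lambda)$. Each new edge has an end within distance $2\lambda-1$ of $u$ in $\cM$, and for $\lambda=1$ the new edge is incident to $u$. A probe is \emph{short} if it finds fewer than $\lambda$ new edges. Its \emph{core} then consists of the $\lambda$ steps of the tour that followed the chosen occurrence of $u$ when the probe began.

\begin{proposition}\label{pr:core}
The core of a short probe of width $\lambda$ is disjoint from the core of every later short probe of width at most $\lambda$.
\end{proposition}
\begin{proof}
After the first probe, all nodes of its segment, including the spliced parts, are complete. Nothing is ever spliced there again. The later probe starts at an incomplete node, hence outside this segment, and cannot reach the first core in $\lambda$ steps.
\end{proof}

{\bf Buckets.} We partition the integers of $[0,2^S)$ into \emph{buckets} $[p,p+\lambda)$, starting from one bucket and repeatedly halving. We call $p$ the \emph{key} and $\lambda$ the \emph{width}. Thus $\lambda$ is a power of two dividing $p$. The partition is \emph{balanced} if any two buckets of widths $\lambda$ and $\Lambda\ge4\lambda$ are separated by at least $20\Lambda$ integers. The widths of adjacent buckets then differ by a factor of at most $2$. To \emph{rebalance} is to halve the wider bucket of an offending pair, as long as such a pair exists.

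\begin{proposition}\label{pr:buckets}
Suppose that each bucket halved otherwise than by rebalancing contains an element of a set $Z$. Then $\cO(|Z|S)$ buckets are halved.
\end{proposition}
\begin{proof}
By induction, a halved bucket of width $\Lambda$ is within distance $50\Lambda$ of $Z$. Indeed, if it is halved by rebalancing, it is within $20\Lambda$ of a previously halved bucket of width at most $\Lambda/2$, and $20\Lambda+\Lambda/2+25\Lambda\le50\Lambda$. So $\cO(|Z|)$ buckets of each width are halved.
\end{proof}

{\bf Intervals.} For each \emph{height} $k=0,\dots,t$ we keep a list of \emph{intervals}, each either \emph{live} or \emph{retired}. Initially each list holds one live interval $[0,2^S)$. The intervals of height $0$ are the present and past buckets. Each list of height $k<t$ is divided into blocks of at most $16$ consecutive entries, one block for each live interval of height $k+1$. That interval is the union of the live entries of its block, and its key is the key of the first entry.

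To \emph{replace} an interval is to retire it and insert two live intervals immediately after it, in the same block. A halved bucket is replaced by its halves. When a block exceeds $16$ entries, it is cut into two blocks of at most $9$ entries, and the interval above it is replaced by the two corresponding intervals.

Keys are non-decreasing along each list. A live interval consists of the integers from its key up to, but excluding, the key of the next entry (or $2^S$). This set may be empty and never changes. A retired interval still denotes its former set. Different entries count as different intervals even if their sets coincide.

Each replacement at height $k+1$ needs at least four at height $k$. Hence, if $n<4^t$ buckets are halved, the interval of height $t$ is never replaced, and there are at most $t+1+3n$ intervals in all.

\section{Intuition}

This section is informal and is not used in the proofs. Suppose that we have a guess $m$ for $e(d)$ and a bound $D$ on $d$, and let $S\approx\log D$. A unit of work, called a task, advances the search through one bucket of distances in one small region. It uses probes as wide as the bucket, so it may overshoot by a few widths. We halve a bucket once its tasks have found $m/S$ edges. This limits the overshoot near $d$ to $\cO(m)$ edges and creates only $\cO(S^2)$ buckets.

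Finishing each bucket everywhere before starting the next would require too many trips across the graph. A region must therefore be allowed to run ahead. There are two risks: it may pass distance $d$, and its distances may later be corrected. We use a local rule against both. Roughly, a region may do an amount $y$ of work beyond a given distance from $s$ only when nothing within radius $y$ of it lags behind that distance. When this allowance is used up, the region asks for one at a larger radius.

Enforcing the rule separately for each bucket boundary would be too expensive. We enforce it only for the $t=\cO(\log S)$ intervals that contain the bucket of a task. This is the source of the double logarithm.

Waiting tasks are gathered in trees of requests. A request is served by leaving a permit, which lets nearby tasks work for a while. Another trip to the same place is normally needed only after the permit has been used, so the work pays for the trips.

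Finally, the rule ensures that a large amount of work can be spoiled only by a task that was far away when the work was done. Each such event joins two places that were far apart. We extract from these events a graph of large girth, which must have few edges.

\section{Algorithm}

Algorithm~\ref{alg:main} has a constant parameter $0<\beta\le1/4$, whose value matters only in Section~\ref{sec:rest}. It is interrupted when the treasure is found. Its while loop only serves to estimate $d$. The main work is done by ${\tt Search}$.

\begin{algorithm}[H]
\caption{${\tt TreasureHunt}(\beta)$\label{alg:main}}
$f:=\lceil5/\beta\rceil$\;
for $k=0,\dots,f-1$, traverse each edge incident to a node at distance $k$ by a separate round trip from $s$, and let $\cM_0$ be the resulting map\label{ln:bfs}\;
\For{$m=1,2,4,\dots$}{
\While{$|\cM_0|\le m$}{
$\lambda:=\lfloor\beta f\rfloor$\;
\eIf{some incomplete node $u$ of $\cM_0$ has $d_{\cM_0}(s,u)<f+\lambda$}{
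go to $u$, make a probe of width $\lambda$ in $\cM_0$, and return to $s$\;}{
$f:=f+\lambda$\;}}
${\tt Search}(m,\,f+3\lfloor\beta f\rfloor)$\;}
\end{algorithm}

The rest of this section describes ${\tt Search}(m,D)$. Each call builds its own map $\cM$ from scratch and ends by returning to $s$. Its parameters are
\[
S=\lfloor\log D\rfloor+1,\quad Q=c_0S^2,\quad t=\lceil\log Q\rceil,\quad \Gamma=500t,\quad K=8Rt^2,\quad L=c_1t^6,
\]
where $R$ is the least power of two with $R\ge2\Gamma$. The absolute constants $c_0,c_1\ge4$ are fixed in Section~\ref{sec:proof}. Initially, buckets are halved until $\{0\}$ and $\{D\}$ are buckets, and the partition is rebalanced.

{\bf Points.} The procedure grows a rooted tree $\cT$ of pairs $(v,\ell)$, called \emph{points}. Here $v$ is a node, and the \emph{depth} $\ell$ is the value of $d_\cM(s,v)$ when the point is added. The root is $(s,0)$. The parent of $(v,\ell)$ is a point $(v',\ell-1)$ with $v'$ adjacent to $v$ in $\cM$. The point is \emph{valid} as long as $d_\cM(s,v)=\ell$. Points are never removed, so a node may occur with several depths. We write $|\cT|$ for the number of points.

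The \emph{distance} between points $(v,\ell)$ and $(v',\ell')$ is $\max\{d_\cM(v,v'),|\ell-\ell'|\}$. This is a metric that can only decrease with time. The distance between objects located at points means the distance between these points.

{\bf Tasks.} A \emph{task} is a pair $(x,B)$, where $B=[p,p+\lambda)$ is a bucket with $1\le p<D$, and $x$ is a point of depth $p-\lambda$ that has a descendant of depth $p-1$. Its \emph{size} is the least power of $R$ that is at least $L\lambda$.

The task \emph{hands over} to a bucket $B'=[p',p'+\lambda')$ as follows. It is deleted. If $p'<D$, a task $(x',B')$ is created for each descendant $x'$ of $x$ that has depth $p'-\lambda'$ and has a descendant of depth $p'-1$. The bucket $B'$ will be either the left half of $B$ or the next bucket of a balanced partition, so $p'-\lambda'\ge p-\lambda$.

One \emph{execution} of the task, with $x=(v,p-\lambda)$, does one of two things.
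\begin{enumerate}
\item[(E1)] Suppose that $x$ is valid and some incomplete node $u$ has $d_\cM(v,u)\le3\lambda-2$. The agent goes to $u$ by a shortest path of $\cM$ and makes a probe of width $\lambda$. (Note that $\lambda\le p\le2|\cM|$.) If now $|\cM|>52m$, the call is \emph{abandoned}. Otherwise, if $\lambda>1$ and the probes made for $B$ have found at least $m/S$ edges in total, $B$ is halved and the partition is rebalanced.
\item[(E2)] Otherwise the following is repeated while possible, at most $\lambda$ times. Choose a descendant $(w',\ell-1)$ of $x$ with $\ell\in B$, and a neighbor $w$ of $w'$ with $d_\cM(s,w)=\ell$ and $(w,\ell)\notin\cT$. Add $(w,\ell)$ as its child. If fewer than $\lambda$ points were added, the task hands over to the next live bucket.
\end{enumerate}
If $x$ is invalid, so are its descendants, and (E2) adds nothing. Hence the node of every added point is complete. Apart from the start and the end of the call, the agent moves only in (E1).

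{\bf Jobs.} A \emph{job} is a task or a \emph{request}. It is \emph{pending} from its creation to its deletion. Every job has a point, a size that is a power of $R$, and an interval, which for a task is its bucket. Its key and its height are those of its interval. A job is either \emph{free} or \emph{attached} to a request $R$ times as large. A \emph{head} is a request that is not attached to a request with the same interval.

A job $J$ of size $y$ is \emph{blocked} by each of the following pending jobs within distance $\Gamma y$:
\begin{enumerate}
\item[(B1)] a task of smaller key;
\item[(B2)] if $J$ is a request, a head with the same interval and smaller size.
\end{enumerate}
A job is \emph{active} if it is pending, free and not blocked.

Two passive kinds of objects also have a point, a size and an interval. A \emph{record} notes an execution. A \emph{permit} of size $Y$ carries a credit, initially $Y$. It \emph{covers} the points within distance $Y$, and it is \emph{spent} when its credit is below $3Y/R$.

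{\bf Processing a job.} Active jobs are processed one at a time. \emph{Time} $T$ is the moment at which the $T$th processing begins. Let $J$ have point $x$, size $y$, key $q$ and height $h$.
\begin{enumerate}
\item[(P1)] If the interval of $J$ is retired, $J$ is \emph{discarded}. A task hands over to the left half of its bucket. A request is deleted, and the jobs attached to it become free. The processing ends.
\item[(P2)] Otherwise, let $I_k$ be the live interval of height $k$ containing $q$. For $k=h,\dots,t-1$:
\begin{enumerate}
\item Unless $J$ is a request and $k=h$, look for an unspent permit for $I_k$ that has size greater than $y$ and covers $x$. If there is one, choose it and go to (P3).
\item \emph{Test} whether $I_k$ is full, as defined below. If it is, attach $J$ to a pending request for $I_k$ of size $Ry$ within distance $Ry$. If there is no such request, first create a free one at $x$. The processing then ends.
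\end{enumerate}
\item[(P3)] Execute $J$. Make a record at $x$, of size $y$, for each interval that was tested. If a permit was chosen, subtract the weight of the execution from its credit.
\end{enumerate}

The \emph{weight} of an execution of a task is its size. To execute a request $J$, consider the tree formed by $J$ and the requests with the same interval that are attached to it, directly or indirectly. These requests are \emph{served} in postorder until their total size reaches $y$. Ancestors that are left with no attached job are then served as well. To serve a request is to delete it, free the jobs attached to it, and issue a permit with the same point, size and interval.

The weight of this execution is the total size served. It lies between $y$ and $3y$, because the sizes on a path of the tree sum to at most $2y$. In particular, credits never become negative.

{\bf The test.} The \emph{origin} of a request is the time of the processing that created it, except that a request created by a request with the same interval inherits the origin of its creator.

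A test has a \emph{date} $\theta$. This is the current time, unless $J$ is a request and $k=h$. In that case, $\theta$ is the last time since the origin of $J$ at which a task of key less than $q$ was pending within distance $\Gamma y$ of $x$. If there is no such time, $\theta$ is the origin. In the test, $J$ \emph{sees}
\begin{itemize}
\item the points of $\cT$ that were within distance $\Gamma y$ of $x$ at time $\theta$;
\item each record for $I_k$ of size $y$, made at some time $T$, that was within distance $\Gamma y$ of $x$ at time $\max\{\theta,T\}$.
\end{itemize}
The interval is \emph{full} if $J$ sees at least $K$ records or at least $Q^2y$ points.

{\bf The order of processing.} If $s$ has degree greater than $m$, the call ends at once. Otherwise the agent traverses all edges at $s$, creates the free task $((s,0),\{1\})$, and applies Algorithm~\ref{alg:handle} to it. A processing \emph{wakes} the jobs that it makes active, and its own job if that job is still active.

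\begin{algorithm}[H]
\caption{${\tt Handle}(J)$\label{alg:handle}}
\If{$J$ is active}{
process $J$\;
list the woken jobs, starting with those freed from served requests, in order of service\;
\ForEach{job $J'$ of the list}{${\tt Handle}(J')$\;}}
\end{algorithm}

\section{Correctness and complexity analysis}\label{sec:proof}

Since $e(\cdot)$ is non-decreasing, we may take $d$ to be the exact distance of the treasure. Then $d\le e(d)$. Until Lemma~\ref{lem:search}, we consider a finite sequence of processings that begins a call ${\tt Search}(m,D)$, all started before the treasure is found. The word \emph{final}, and the quantities $|\cT|$ and $|\cM|$, refer to the end of this sequence.

At most $52S$ buckets are halved because of their own probes. By Proposition~\ref{pr:buckets}, $\cO(S^2)$ buckets are halved in all. We fix $c_0$ so that there are at most $Q$ intervals and the interval of height $t$ is never replaced.

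We use two facts repeatedly. First, the point of a request is the point of an earlier task. Second, a pending request always has a job attached to it, and the interval of that job is contained in its own. Following attachments, every pending job of size $y$ thus leads to a pending task within distance $2y$, called a \emph{foot} of the job. The bucket of the foot has width at most $y$ and lies in the interval of the job. Hence, if the job has key $q$ and its point has depth $\ell$, then
\begin{equation}\label{eq:foot}
\ell\ge q-3y,\quad\text{and $\ell$ is within $3y$ of a final bucket of width at most $y$.}
\end{equation}

The first lemma shows that the procedure misses nothing and never gets stuck.

\begin{lemma}\label{lem:progress}
If a node $v$ is at distance $\ell<D$ from $s$ in $\cG$ and $(v,\ell)\notin\cT$, then a task of key at most $\ell$ is pending. The initial call to ${\tt Handle}$ does not return while a task is pending.
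\end{lemma}
\begin{proof}
By moving back along a shortest path, we may assume that $x'=(v',\ell-1)\in\cT$ for a neighbor $v'$ of $v$. Since $v'$ is complete, $d_\cM(s,v)=\ell$. When $x'$ appeared, a task of key at most $\ell$ was located at an ancestor of $x'$. A hand-over to a bucket of key at most $\ell$ preserves this property. A hand-over to a larger key requires that $\ell$ lie in the bucket of the task and that (E2) can add no point. This is impossible while $(v,\ell)\notin\cT$.

Every active job has a call to ${\tt Handle}$ still to come, so it remains to find an active job. A pending task of least key is not blocked. If it is free, we are done. Otherwise some head has a key that is no larger. Choose a head of least key, then of greatest height, then of least size. It is not blocked. If it were attached, its parent would have a greater height and no larger key, and so would some head. Hence it is free.
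\end{proof}

\begin{lemma}\label{lem:line}
No task is created twice. Moreover, let $z$ be a point such that a task was created at a descendant of $z$ before time $T$. Let $J$ be a job pending at some time $T'\ge T$, located at a descendant of $z$ within distance $2y$ of $z$. Suppose that $J$ is a task of key less than $q$, or a request of size at most $y$ whose interval lies below $q$. Then at time $T$ a task of key less than $q$ is pending within distance $4y$ of $z$.
\end{lemma}
\begin{proof}
Hand-overs arrange the tasks in a genealogy. Along a line of descent, keys do not decrease, points move down $\cT$ or stay, and no bucket recurs. Tasks created by the same hand-over have distinct points of equal depth. Hence tasks whose points lie on one path from the root of $\cT$ belong to one line of descent. This proves the first statement.

It also shows that all lines of descent enter the subtree of $z$ in the same hand-over, namely that of the last task located at a proper ancestor of $z$. (If $z$ is the root, they all start in its subtree.) By assumption this happened before $T$. So if $J$ is a task, then $J$ or one of its predecessors is pending at time $T$ at a point between $z$ and the point of $J$, as required.

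If $J$ is a request pending at time $T$, take a foot of $J$. If $J$ is a request created later, its creator has the same point and satisfies the assumptions. We conclude by induction on the size.
\end{proof}

Let $y$ be a power of two. A point is a \emph{$y$-anchor} if its depth is a multiple of $y$, it has a descendant $y-1$ levels deeper, and its depth is within $60y$ of a final bucket of width at most $y$. Let $N(y)$ be the number of $y$-anchors.

\begin{lemma}\label{lem:anchors}
$\sum_y yN(y)=\cO(t|\cT|)$.
\end{lemma}
\begin{proof}
From each $y$-anchor take a downward path of $y$ points. For a fixed $y$ these paths are disjoint. By balance, the depths on such a path lie in final buckets of width at most $2y$. At most $y/2$ of them lie in buckets of width less than $y/(2Q)$. Charge the anchor to the other points of its path. A point whose depth lies in a final bucket of width $\lambda$ is charged only when $\lambda/2\le y\le2Q\lambda$, hence for $\cO(t)$ values of $y$.
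\end{proof}

We now follow the flow of credit. An execution takes the point, size, key and interval of its job. If an execution $E$ used a permit, its \emph{sponsor} is the execution that issued this permit. The sponsor is earlier, has a larger size $Y$, and is within distance $3Y$ of $E$ at the time of $E$.

The \emph{chain} of $E$ consists of $E$, its sponsor, the sponsor of its sponsor, and so on. It has at most $t+1$ members, because the heights of its requests increase. The executions sponsored by $E$ have total weight at most that of $E$. Consequently:
\begin{enumerate}
\item[($*$)] If a set $\cA$ of executions has total weight $w$, then the task executions whose chains meet $\cA$ have total weight at most $w$, and all executions whose chains meet $\cA$ have total weight at most $(t+1)w$.
\end{enumerate}

Let $E$ have size $y$, key $q$, and a point $x$ of depth $\ell$. Let $a$ be the key of its sponsor, or $0$ if it has none. The \emph{span} of $E$ is $[a,q)$. The spans along its chain partition $[0,q)$. We say that $E$ is
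\begin{itemize}
\item \emph{stretched} if $\ell-a>8y$;
\item \emph{disturbed} if, at its time or later, a task of key less than $q$ is pending within distance $50y$ of $x$;
\item \emph{critical} if it is disturbed and does not have a disturbed sponsor.
\end{itemize}
If $\ell\ge y$, let $A(E)$ be the ancestor of $x$ of depth $(\lfloor\ell/y\rfloor-1)y$. It is within distance $2y$ of $x$, and it is a $y$-anchor by \eqref{eq:foot}. We also note that
\begin{equation}\label{eq:deep}
\text{if a task of key less than $q$ is pending at the time of $E$, then $\ell>100y$.}
\end{equation}
Indeed, that task is within distance $\ell+q\le2\ell+3y$ of $x$, and it does not block the job of $E$.

The next lemma extracts from the tests a well-separated family of executions.

\begin{lemma}\label{lem:select}
Let $\cA$ be a set of executions of size $y$, at depth at least $y$, whose spans contain an integer $\tau$. There are a subset $\cA'$ with $|\cA|\le16tK|\cA'|$ and, for each $E\in\cA'$, a test made for $E$, of date $\theta(E)$, with the following property. If $E_1,E_2\in\cA'$ occur at times $T_1<T_2$, then
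\begin{enumerate}
\item[(i)] the interval of $E_2$ lies below the key of $E_1$, or
\item[(ii)] $E_1$ and $E_2$ are at distance more than $\Gamma y$ at time $\max\{\theta(E_2),T_1\}$.
\end{enumerate}
Moreover, the anchors $A(E)$ for $E\in\cA'$ are distinct.
\end{lemma}
\begin{proof}
Each $E\in\cA$ tested an interval $I_k$ whose key exceeds $\tau$, while the key of $I_{k+1}$ is at most $\tau$. Consider the position of $I_k$, at that time, among the entries of its list with key greater than $\tau$. All entries before its block have key at most $\tau$, so this position is at most $16$. Keep the executions with the most frequent pair (height, position). They form at least a fraction $1/(16t)$ of $\cA$.

Repeatedly put the latest remaining execution in $\cA'$, and remove it together with the executions whose records it saw in this test. Each round removes at most $K$ executions.

If $E_1$ and $E_2$ tested the same interval, (ii) holds by construction. Suppose they tested different intervals $I$ and $I'$. Positions only increase with time, so at time $T_2$ the live interval $I'$ precedes $I$ in the list. It therefore lies below the key of $I$, which gives (i).

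Finally, suppose that $A(E_1)=A(E_2)$. The two points are within distance $4y$ as soon as both exist, which excludes (ii). In case (i), Lemma~\ref{lem:line} gives a task that blocks the job of $E_1$ at time $T_1$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:far}
The task executions of key at least $d$ have total weight $\cO(t^2K|\cT|)$. So do the task executions whose chains contain a stretched execution.
\end{lemma}
\begin{proof}
A task execution of key at least $d$ exists only if $d<D$. Its chain has a member whose span contains $d-1$. Until the treasure is found, some node at distance $d-1$ is not complete, so by Lemma~\ref{lem:progress} a task of key less than $d$ is pending. By \eqref{eq:deep} and Lemma~\ref{lem:select}, at most $16tKN(y)$ executions of size $y$ have $d-1$ in their span. Each weighs at most $3y$. Lemma~\ref{lem:anchors} and ($*$) give the first bound.

Now let $E$ be the first stretched member of the chain of a task execution, with parameters $y,\ell,a,q$. Then $\ell-q\le4y$. This is clear for a task. Otherwise the preceding member is not stretched, which gives $\ell-q\le3y+8y/R$. So the span of $E$ contains $\tau=(\lfloor\ell/y\rfloor-5)y$. The anchor $A(E)$ determines $\tau$. Applying Lemma~\ref{lem:select} to each $\tau$, we again find at most $16tKN(y)$ such executions of size $y$, and we conclude as before.
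\end{proof}

The following lemma is the heart of the analysis. It bounds the effect of shortcuts.

\begin{lemma}\label{lem:girth}
The critical executions have total weight $\cO(t^3K|\cT|)$.
\end{lemma}
\begin{proof}
Fix a size $y$. By Lemma~\ref{lem:anchors}, it suffices to show that there are $\cO(t^2KN(y))$ critical executions of this size.

For each of them, say $E$ with span $[a,q)$, fix a task that disturbs it and a time at which it does so. The key of this task is at least $a$, since otherwise it would disturb the sponsor too. So $a<q$. This task or a predecessor is pending at the time of $E$, so \eqref{eq:deep} applies. In particular, the point of the task has a depth $\ell'>50y$. Let $A'(E)$ be the ancestor of this point of depth $(\lfloor\ell'/y\rfloor-1)y$. It is a $y$-anchor by \eqref{eq:foot}. We regard $E$ as an edge between $A(E)$ and $A'(E)$. At the time of the disturbance, the task is within distance $52y$ of both ends, and the ends are within distance $54y$ of each other.

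Let $b_0<b_1<\cdots$ be the keys of the final buckets, and write the span as $[b_u,b_v)$. Choose integers $i,c$ with $2^i\le v-u<2^{i+1}$ and $u\le c2^i<v$. There are $\cO(t)$ possible pairs $(i,\,c\bmod4)$. We fix one pair and bound the number of its executions by $\cO(tKN(y))$.

Call the executions with the same $c$ a \emph{round}, and order the rounds by $c$. This order need not be chronological. The spans in a round share the integer $b_{c2^i}$. Since $(c-2)2^i<u<v<(c+2)2^i$, they lie below all spans of higher rounds. In each round, \emph{select} the subset given by Lemma~\ref{lem:select}.

For a selected $E$, let $H_E$ be the graph of the selected edges of lower rounds. Let $U(E)$ be the set of anchors within $8t$ edges of $A(E)$ in $H_E$.

\begin{claim}\label{cl:ball}
We have $|U(E)|<Q^2$. The set $U(E)$ contains neither $A'(E)$ nor $A(E')$ for any other selected $E'$ of the same round.
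\end{claim}
\begin{proofclaim}
Let $E$ have point $x$, time $T$, span $[a,q)$, and let $\theta=\theta(E)$. We show by induction on $j\le8t$ that an anchor within $j$ edges of $A(E)$ in $H_E$ is within distance $(54j+2)y$ of $x$ at time $\theta$.

This is clear for $j=0$. Consider an edge of $H_E$ at an anchor reached in $j<8t$ steps, and let $T_0$ be the time of its disturbance. Its task has key less than $a$. Suppose that $T_0>\theta$. At time $T_0$ this task is then within distance $\Gamma y$ of $x$. If $T_0\le T$, this contradicts the definition of the date. If $T_0>T$, the task disturbs the sponsor of $E$, which exists because $a>0$ and has size at least $2\Gamma y$. This contradicts the criticality of $E$. Hence $T_0\le\theta$, and the induction step follows.

The argument also shows that, for each anchor of $U(E)$, a task was created before time $\theta$ at a descendant at least $y$ levels deeper. These anchors thus start disjoint paths of $y$ points, all seen in the test of date $\theta$, as $\Gamma\ge432t+10$. The tested interval was not full, so $|U(E)|<Q^2$.

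If $A'(E)\in U(E)$, Lemma~\ref{lem:line} applied to the disturbing task gives a task that blocks the job of $E$ at time $T$. This is impossible.

Lastly, let $E_1,E_2$ be selected in the same round, at times $T_1<T_2$, with their anchors within $8t$ edges of each other in $H_{E_1}=H_{E_2}$. In case (i) of Lemma~\ref{lem:select}, use $A(E_2)\in U(E_1)$. Lemma~\ref{lem:line} applied to the job of $E_2$ gives a task that blocks the job of $E_1$. In case (ii), use $A(E_1)\in U(E_2)$. The two executions are within distance $(432t+4)y$ at time $\max\{\theta(E_2),T_1\}$. Both cases are contradictory.
\end{proofclaim}

Within a round, draw an arrow from $E$ to $E'$ if $A'(E)$ is within $4t$ edges of $A(E')$ in $H_E$. By the claim, there are no loops and at most one arrow leaves each $E$. Such a digraph is $3$-colorable. \emph{Keep} a largest color class in each round. For a kept $E$ we now have:
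\begin{enumerate}
\item[($\dagger$)] the ball of radius $4t$ around $A(E)$ in $H_E$ contains neither $A'(E)$ nor an end of another kept edge of the same round.
\end{enumerate}

The kept edges form no cycle of length at most $4t$, including loops and pairs of parallel edges. Otherwise, take an edge $E$ of the highest round on the cycle and walk along the cycle from $A(E)$, away from $E$. The first edge of that round that we meet, possibly $E$ itself, contradicts ($\dagger$).

Suppose that more than $2N(y)$ edges are kept. They contain a subgraph of minimum degree at least $3$. Let $E$ be an edge of the highest round in this subgraph. Consider its non-backtracking walks of length $2t$ that start at $A(E)$ with an edge other than $E$. There are at least $2^{2t}\ge Q^2$ of them. By ($\dagger$) they stay in $H_E$, and by the girth bound they have distinct ends. This contradicts Claim~\ref{cl:ball}.

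So at most $6N(y)$ executions are selected, and the fixed pair has at most $96tKN(y)$ executions.
\end{proof}

Call a task execution \emph{bad} if its chain contains a stretched or a disturbed execution, and \emph{good} otherwise. The last disturbed member of a chain is critical. By Lemmas~\ref{lem:far} and~\ref{lem:girth} and by ($*$), the task executions that are bad or have key at least $d$ weigh $\cO(t^6|\cT|)$ in total. The implied constant does not depend on $c_1$. The width of a task is at most its size divided by $L$. We fix $c_1$ so that
\begin{equation}\label{eq:bad}
\text{the task executions that are bad or have key at least $d$ have total width at most $|\cT|/4$.}
\end{equation}

Let $W$ be the sum of the sizes of tasks over all their executions and discards.

\begin{lemma}\label{lem:tasks}
We have $|\cT|\le3|\cM|$ and $W=\cO(t^8|\cM|)$.
\end{lemma}
\begin{proof}
Consider a good execution of a task $(x,[p,p+\lambda))$ at time $T$.

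\begin{claim}\label{cl:quiet}
From time $T$ on, no task of key $p'<p$ is pending within distance $3(\lambda+p-p')$ of $x$.
\end{claim}
\begin{proofclaim}
Let $E$ be the member of the chain whose span contains $p'$. Let $y$ be its size and $\ell$ its depth. Summing along the chain, $E$ is within distance $4y$ of $x$. It is not stretched, so $\ell-p'\le8y$. Since $\lambda\le y$, we get $p-p'\le13y$. A task as in the claim would be within distance $46y$ of $E$ and would disturb it.
\end{proofclaim}

Suppose that the execution adds a point $(w,\ell)$, and that a point $(w,\ell')$ with $\ell'<\ell$ is added later. We first show that some point $(u,i)$ with $i<p$ is added after time $T$, where $u$ is within distance $3\lambda$ of the node of $x$ in $\cM$. If $\ell'<p$, take $(w,\ell')$. Otherwise take its ancestor $(u,p-1)$. The path of $\cT$ between these points has length at most $\lambda-1$. At time $T$, all nodes within distance $\lambda-1$ of $w$ were complete, so the corresponding path of $\cG$ was in $\cM$. As $d_\cM(s,w)>\ell'$ at that time, we also had $d_\cM(s,u)>p-1$. So $(u,p-1)$ was added later.

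The task that adds $(u,i)$ has a live bucket $[p',p'+\Lambda)$ with $p'<p$. Since $p$ remains a bucket boundary, $\Lambda\le p-p'$. This task is within distance $3\lambda+2(p-p')$ of $x$, contrary to Claim~\ref{cl:quiet}. Thus good executions add at most one point per node. By \eqref{eq:bad}, $|\cT|\le|\cM|+1+|\cT|/4$, so $|\cT|\le3|\cM|$.

Suppose next that the execution makes a short probe. Suppose that its core meets the core of a later probe, made for $(x',[p',p'+\Lambda))$ with $\Lambda\ge4\lambda$. The nodes of $x$ and $x'$ are then within distance $5\Lambda$ in $\cM$. Since $x'$ is valid, $p'\le p+6\Lambda$. The live bucket of key $p$ has width at most $\lambda$, so balance forces $p-p'\ge21\Lambda$. This again contradicts Claim~\ref{cl:quiet}. Together with Proposition~\ref{pr:core}, this shows that each step of the tour lies in at most two cores of good executions.

We can now sum the widths. Good short probes contribute at most $4|\cM|$. Probes that are not short contribute at most $|\cM|$. Bad executions contribute at most $|\cT|/4$. Executions of type (E2) without a hand-over contribute at most $|\cT|$. The remaining processings are hand-overs, one per task. A task of width $\lambda$ is determined by its point, which is a $\lambda$-anchor. By Lemmas~\ref{lem:line} and~\ref{lem:anchors}, hand-overs contribute $\cO(t|\cT|)$. Each size is at most $RL=\cO(t^7)$ times the width, and the lemma follows.
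\end{proof}

Let $F$ be the total size of the deleted requests, whether served or discarded.

\begin{lemma}\label{lem:requests}
$F=\cO(t^9|\cM|)$.
\end{lemma}
\begin{proof}
A deleted request has \emph{type 1} if it was served and its permit is spent at the end. Otherwise it has \emph{type 2} if it was served by a disturbed execution, and \emph{type 3} if not. Let $F_2$ and $F_3$ be the total sizes of the last two types. By ($*$) and Lemma~\ref{lem:girth}, $F_2=\cO(t^7|\cT|)$.

The \emph{witnesses} of a request are the records and points seen in the test that led to its creation.

\begin{claim}
Two requests of type 3 with the same interval and size have no common witness.
\end{claim}
\begin{proofclaim}
Suppose that $X$ and $X'$ share a witness. Let $I$ be their interval, $Ry$ their size, and $x,x'$ their points. Let $X$ be created first, at time $T_X$, and let $\theta$ be the date of the test that created $X'$. From time $\max\{\theta,T_X\}$ on, $x$ and $x'$ are within distance $2\Gamma y\le Ry$.

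Hence $X$ was no longer pending when $X'$ was created. As $I$ was still live, $X$ had been served, by an execution $E$ at some time $T>T_X$. This execution is not disturbed, has a size $Y\ge Ry$, and is within distance $2Y$ of $x$. The permit of $X$ is never spent.

Suppose that $\theta\le T$. Then $\theta$ is not the time of the test, so $X'$ was created by a request for $I$ whose origin precedes $T$. From this origin until the creation of $X'$, there is always a head for $I$ at $x'$ of size at most $y$: each request of the sequence of creators remains a head until it creates the next one. At time $T$ this head is within distance $3Y$ of $E$ and blocks its job by (B2), a contradiction.

Suppose that $\theta>T$. By the definition of the date, there are two cases. In the first, at time $\theta$ a job at $x'$, of size at most $y$, looked for a permit for $I$ and found none. But the permit of $X$ was available to it. In the second, at time $\theta$ a task of key less than that of $I$ was pending within distance $\Gamma y$ of $x'$. This task is within distance $4Y$ of $E$ and disturbs it. Both cases are impossible.
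\end{proofclaim}

An execution of size $y$ makes at most $t$ records and weighs at least $y$. So the requests of type 3 with at least $K$ records among their witnesses have total size at most $(Rt/K)(W+F)=(W+F)/(8t)$.

Every other request of type 3, of size $Ry$, has at least $Q^2y$ points among its witnesses. For a fixed interval and a fixed $y$, these requests have total size at most $R|\cT|/Q^2$. There are at most $S$ values $y<D$. For $y\ge D$ the root of $\cT$ is always a witness, so there is at most one such request for each interval and each $y$. Since $Q^2y\le|\cT|$, these larger sizes sum to at most $2R|\cT|/Q^2$ per interval. There are at most $Q$ intervals and $S+2\le Q$. Therefore
\[
F_3\le\frac{W+F}{8t}+R|\cT|.
\]

Let $C$ be the total credit left in the permits, so that $C\le3F/R+F_2+F_3$. Let $P_k$ be the total size of the served requests of height $k$. It equals the total weight of the executions of requests of height $k$. Permits of height at most $k$ are used only by tasks and by requests of height less than $k$. Hence
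\[
\sum_{i\le k}P_i\le C+W+\sum_{i<k}P_i,
\]
that is, $P_k\le C+W$. Summing over $k<t$ and using $R\ge12t$, we obtain
\[
F\le t(C+W)+F_3\le\frac F2+(t+1)W+tF_2+2tR|\cT|.
\]
Lemma~\ref{lem:tasks} completes the proof.
\end{proof}

\begin{lemma}\label{lem:travel}
The agent makes $\cO(R(W+F))$ moves during the processings.
\end{lemma}
\begin{proof}
Call executions and discards \emph{productive}. The sizes of their jobs sum to at most $W+F$. We build a walk through points that visits the executed tasks in order.

To the execution of a request of size $y$, associate the closed walk that follows attachments in depth-first order through the served requests. A link from a job to its parent has length at most $R$ times the size of the job. The walk uses the links of the served requests and those of one more path, so its length is $\cO(Ry)$. To any other productive processing, associate the trivial walk at its point.

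A job of size $y'$ woken by a productive processing is within distance $Ry'$ of the associated walk. Indeed, it is the processed job, or was attached to a deleted request, or was blocked by the processed job, or was created by a hand-over. In the last case it is within $2\lambda\le4\lambda'\le y'$ of the old task, where $\lambda$ and $\lambda'$ are the old and new widths.

A processing that attaches a job can wake only larger jobs: a new request at the same point, and requests that the job blocked by (B2). Each of them is within $\Gamma$ times its own size of the job. Summing a geometric series, a productive processing of size $y'$ is thus within distance $\cO(Ry')$ of the walk of its nearest productive ancestor in the recursion. (The first processing is productive.)

Splice each walk into that of its ancestor by such a detour. By the order of the list in ${\tt Handle}$, the resulting walk visits the productive processings chronologically. Its length is $\cO(R(W+F))$. Each link is known when the walk uses it, and distances only decrease. The agent takes shortest paths between probes, and a probe of width $\lambda$ costs $\cO(\lambda)$ and stays within distance $5\lambda$ of the node of its task. The lemma follows.
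\end{proof}

\begin{lemma}\label{lem:search}
A call ${\tt Search}(m,D)$ terminates and costs $\cO(mt^{10})$. Every node of its map has $d_\cM(s,\cdot)\le D+5$. If $d\le D$ and $e(d)\le m$, it finds the treasure.
\end{lemma}
\begin{proof}
Before each probe $|\cM|\le52m$, and a probe at most triples $|\cM|$. So $|\cM|=\cO(m)$. The cost bound follows from Lemmas~\ref{lem:tasks}--\ref{lem:travel}.

These lemmas also bound the number of productive processings. Between two of them, each attachment uses up a free job and creates at most one larger free job. Sizes cannot grow indefinitely, because no interval is full at a size exceeding $|\cT|$ and the sizes of all records. So the call terminates.

A probe for $[p,p+\lambda)$ reaches only nodes with $d_\cM(s,\cdot)\le p+4\lambda-2$. Since $\{D\}$ is a bucket, balance gives $\lambda\le2$ or $p+21\lambda\le D$. This proves the second statement.

Now let $d\le D$ and $e(d)\le m$, and suppose that the treasure is not found. By \eqref{eq:bad} and Lemma~\ref{lem:tasks}, tasks of key at least $d$ find at most $3|\cM|/4$ edges. A task of key $p<d$ finds only edges counted in $e(d)$ if $\lambda=1$ or $p+4\lambda\le d$. For each of the at most $S$ widths $2\le\lambda<d$, at most four buckets remain, and the probes for each find at most $m/S+\lambda$ edges. Hence
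\[
|\cM|\le\tfrac34|\cM|+e(d)+4m+8d\le\tfrac34|\cM|+13m.
\]
So the call is not abandoned. By Lemma~\ref{lem:progress}, it ends with all nodes at distance less than $D$ complete. The treasure has then been found, a contradiction.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{th:main}
Let $0<\beta\le1/4$ be a constant. In every connected graph with finite degrees, Algorithm ${\tt TreasureHunt}(\beta)$ finds a treasure at unknown distance at most $d$ at cost $\cO(e(d)(\log\log d)^{10})$.
\end{theorem}
\begin{proof}
Line~\ref{ln:bfs} costs $\cO(e(d))$, since each round trip has constant length. Afterwards, all nodes at distance less than $f$ are always complete in $\cM_0$. So $f<d$ until the treasure is found. Every call ${\tt Search}(m,D)$ thus has $D\le2d$ and $t=\cO(\log\log d)$.

At such a call, $\cM_0$ has more than $m$ edges, all counted in $e(D)$. For the first $m\ge e(d)$ this implies $D>d$, and the call finds the treasure by Lemma~\ref{lem:search}. The costs of the calls form a geometric series, with sum $\cO(e(d)(\log\log d)^{10})$.

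It remains to account for the while loop. We have $|\cM_0|=\cO(e(d))$, and a probe of width $\lambda$ with its round trip costs $\cO(\lambda)$. The probes that are not short have total width at most $|\cM_0|$. For a fixed $f$, the cores of short probes are disjoint by Proposition~\ref{pr:core}. They lie at distance between $(1-\beta)f$ and $(1+2\beta)f$ from $s$ in $\cG$. Each increase multiplies $f$ by at least $1+\beta/2$, so every step of the tour lies in $\cO(1)$ cores. Hence the while loop costs $\cO(e(d))$ in total.
\end{proof}

\section{Treasure hunt with restrictions}\label{sec:rest}

The variable $f$ is a lower bound on $r$ that the agent knows, and the agent never goes much farther than $f$ from $s$. This lets us use the return trips of \cite{BDLP}.

\begin{theorem}\label{th:rest}
For every constant $\alpha>0$, there is a deterministic algorithm that finds a treasure at unknown distance at most $d$, in a graph of unknown radius $r$, at cost $\cO(e(d)(\log\log d)^{10})$. It never unwinds more than $(1+\alpha)r$ of rope and never makes more than $2(1+\alpha)r$ moves between consecutive visits to $s$.
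\end{theorem}
\begin{proof}
We emulate ${\tt TreasureHunt}(\beta)$ with $\beta=\min\{\alpha/5,1/4\}$. Each round trip of line~\ref{ln:bfs} goes out by $k+1\le r$ moves and retraces them, so it respects both limits.

After line~\ref{ln:bfs} we have $5/\beta\le f<r$ until the treasure is found. By Lemma~\ref{lem:search} and the description of a probe, the agent always knows a path of length at most $(1+3\beta)f+5\le(1+4\beta)f$ from $s$ to its position.

Cut the rest of the walk into pieces of $\lfloor\beta f\rfloor$ moves, where $f$ is taken at the start of the piece. For each piece, the agent goes from $s$ to its first node by a shortest known path, performs the piece, and retraces all these moves. The outward part has length at most $(1+5\beta)f\le(1+\alpha)r$, and the agent knows this bound when it refuels. Each piece costs $\cO(f)$, so the cost grows by a constant factor, plus $\cO(e(d))$ for the last piece.
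\end{proof}

\section{Conclusion}

We have reduced the overhead of deterministic treasure hunt in arbitrary graphs from $\cO(\log d)$ to $\cO((\log\log d)^{10})$, in all three models. This falls short of determining the optimal overhead. We have no reason to believe that the exponent $10$ is needed. Going below $\log\log d$ seems to require a different method, because the hierarchy of intervals on which our schedule rests has height $\Theta(\log\log d)$.

\end{document}
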